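# Flavor Algebras of Mixed Mesons Determine the Mass Ratios and Mixing Angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to unitary equivalence, the families of operator algebras generated by the individual flavors of $N$ mixed free scalar or vector fields, both in a periodic box and in infinite volume. With at least three distinct masses, the relative position of these algebras in infinite volume determines all mass ratios and, up to signs, the mixing matrix. No knowledge of the fields, the vacuum vector or the Hamiltonian is needed. For vector mesons in a box, the complete invariant is the squared mass matrix up to diagonal rescaling and inversion. Except for scalars in a box, the algebras are factors of type III, so no choice of flavor ladder operators gives a Fock space equivalent to the physical one. We apply the results to the $\pi^0\,\eta\,\eta'$ and $\omega\,\phi$ systems.

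## I. Introduction

Mesons of definite flavor are often not mesons of definite mass. The pseudoscalars $\pi^0,\eta,\eta'$ and the vectors $\rho^0,\omega,\phi$ are familiar examples. In quantum mechanics the two descriptions differ by a change of basis. In field theory the same rotation mixes creation with annihilation operators, and it can change the representation of the commutation relations.

This was found for fermions by Blasone and Vitiello [1]. Binger and Ji [2] treated two scalar fields, computed the condensation density, and argued that the flavor and mass Fock spaces are inequivalent even in finite volume. Later work established the inequivalence in infinite volume [3,4] and corrected the finite volume claim for scalars [4]. The most general result known to us is that of Ji and Mishchenko [5], who obtained infinite volume inequivalence for any number of flavors and any spin. A rigorous fermion treatment is given in [6].

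These results compare the physical representation with a chosen flavor Fock space, which depends on arbitrary mass parameters [7]. We work instead with the algebra of observables of each flavor, which involves no such choice. For spins 0 and 1 we determine exactly when two mixing theories have equivalent families of flavor algebras. The inequivalence of Fock spaces follows from the coarsest invariant of the family, the type of each algebra. The full family contains much more, since it recovers the mass matrix.

Several earlier works are related. Entanglement between mixed fields was computed mode by mode in [8]. Families of commuting factors were studied in [9], where it was observed that their types do not decide their multipartite properties. Normal forms of finitely many modes under local Gaussian operations are given in [10]; our equivalences need not be Gaussian or preserve any state. Beigi and Rahimi-Keshari [11] showed that linear observables attain the maximal correlation of a Gaussian state, and our expansion by polynomial degree is in the same spirit. To our knowledge the classification and the reconstruction of the mass matrix are new.

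In Section II we decompose the vacuum into modes, find the types of the flavor algebras, and settle the case of two flavors. In Section III we derive a complete invariant for three or more flavors. In Section IV we express it through masses and mixing angles and consider real mesons. Section V contains concluding remarks.

## II. The Vacuum Structure and Flavor Algebras

Let $N\ge2$ real free fields of masses $m_i>0$ be mixed by a real orthogonal matrix,

$$\Phi_\alpha=\sum_iU_{\alpha i}\phi_i,\qquad M=U\,{\rm diag}(m_i)\,U^T. \tag{1}$$

The fields are all scalar or all vector (Proca). Space is a periodic three-dimensional box or $\mathbb R^3$.

The graph of a symmetric matrix joins $\alpha\ne\beta$ when the $\alpha\beta$ entry is nonzero. We call the matrix *irreducible* if this graph is connected. Equivalently, the only diagonal matrices commuting with it are scalars, so irreducibility depends only on the eigenspaces. We assume that $M$ is irreducible, since otherwise the flavors fall into groups that do not mix.

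The canonical pairs at time zero are $(\Phi_\alpha,\dot\Phi_\alpha)$ for scalars. For vectors they are the spatial field $\mathbf V_\alpha$ and $\boldsymbol\pi_\alpha=\dot{\mathbf V}_\alpha+\nabla V^0_\alpha$, with Hamiltonian

$$\tfrac12\int d^3x\,\big[\boldsymbol\pi^2+(\nabla\!\cdot\boldsymbol\pi)M^{-2}(\nabla\!\cdot\boldsymbol\pi)+(\nabla\times\mathbf V)^2+\mathbf V\cdot M^2\mathbf V\big]. \tag{2}$$

Let $\mathcal H$ be the Fock space of the fields of definite mass, with vacuum $\Omega$. The *flavor algebra* $\mathcal R_\alpha$ is the von Neumann algebra generated by the Weyl operators of the canonical pair of flavor $\alpha$.

Two theories are called *equivalent* if a single unitary $\mathcal H\to\mathcal H'$ carries each $\mathcal R_\alpha$ onto the algebra of flavor $\alpha$ in the second theory. Nothing else is required of this unitary. Primes will always refer to the second theory.

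### Modes

Each real mode consists of $N$ oscillators $(q_\alpha,p_\alpha)$ in a state $\psi_K\propto e^{-q\cdot Kq/2}$, with $K$ real and positive definite. In this state

$$p\,\psi_K=iKq\,\psi_K,\quad \langle q_\alpha q_\beta\rangle=\tfrac12(K^{-1})_{\alpha\beta},\quad\langle p_\alpha p_\beta\rangle=\tfrac12K_{\alpha\beta},\quad\langle q_\alpha p_\beta\rangle=\tfrac i2\delta_{\alpha\beta}. \tag{3}$$

Scalar and transverse modes have $K=(k^2+M^2)^{1/2}$. By eq.(2), longitudinal modes have $K=M^2(k^2+M^2)^{-1/2}$. Put $u=(1+k^2)^{-1}$. After a flavor independent rescaling of each mode these matrices become

$$K_T(u)=(1-u+uM^2)^{1/2},\qquad K_L(u)=M^2K_T(u)^{-1}. \tag{4}$$

Both are smooth and positive definite for $0\le u\le1$. Except for $K_T(0)=1$, they are strictly increasing functions of $M^2$ and hence irreducible.

In a box, therefore,

$$\mathcal H=\bigotimes_{j\ge1}\big(L^2(\mathbb R^N),\psi_{K_j}\big), \tag{5}$$

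and $\mathcal R_\alpha$ is generated by oscillator $\alpha$ at every site $j$. Three operations preserve the equivalence class of such a system:

1. permuting the sites;
2. replacing any $K_j$ by $DK_j^{\pm1}D$, with $D$ real, diagonal and invertible;
3. replacing $K_j$ by $\tilde K_j$, where $\sum_j\|K_j-\tilde K_j\|^2<\infty$ and all matrices lie in a compact set of positive definite matrices.

The second consists of dilations and Fourier transforms of single oscillators. For the third, note that

$$\langle\psi_K,\psi_{\tilde K}\rangle=\frac{(\det K\det\tilde K)^{1/4}}{\det\big((K+\tilde K)/2\big)^{1/2}}=1-O(\|K-\tilde K\|^2), \tag{6}$$

so the two product vectors lie in the same incomplete tensor product [12].

Infinite volume can also be brought to the form (5), by a Weyl–von Neumann argument. For each kind of polarization, $u$ acts by multiplication on countably many copies of the real space $L^2[0,1]$. In copy number $r\ge1$ we take as basis the normalized indicators of the dyadic intervals of length $2^{-r}$, together with the Haar functions of all dyadic intervals of length at most $2^{-r}$. The supports $I_j$ satisfy $\sum_j|I_j|^2=\sum_r3\cdot2^{-r}<\infty$.

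Let $u_j$ be the midpoint of $I_j$. Since the functions (4) are Lipschitz, $K(u)-\bigoplus_jK(u_j)$ is Hilbert–Schmidt. By Shale's theorem [13], two bounded, boundedly invertible kernels $K$ with Hilbert–Schmidt difference give unitarily equivalent representations of the Weyl operators. Thus eq.(5) holds with $K_j=K_{T,L}(u_j)$ and with the $u_j$ dense in $(0,1)$.

### The limit set

Write $[K]$ for the class of $K$ under operation 2, and define the class functions

$$\nu_\alpha^2=K_{\alpha\alpha}(K^{-1})_{\alpha\alpha},\qquad s_\alpha=(\nu_\alpha^2-1)^{1/2}.$$

A unique positive $D$ brings $K$ to the *normal form* $\hat K=DKD$, in which $\hat K_{\alpha\alpha}=(\hat K^{-1})_{\alpha\alpha}=\nu_\alpha$. Normal forms in one class differ only by inversion and by conjugation with diagonal sign matrices. The distance between two classes is taken to be the least distance between logarithms of their normal forms.

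For $K=U\,{\rm diag}(\kappa_i)U^T$ we have

$$s_\alpha^2=\sum_{i<l}U_{\alpha i}^2U_{\alpha l}^2\,\frac{(\kappa_i-\kappa_l)^2}{\kappa_i\kappa_l}. \tag{7}$$

This is positive for irreducible $K$. For $K_T(u)$, the quotient $s_\alpha/u$ has a positive limit at $u=0$. Hence *in each theory, the numbers $\nu_\alpha$ and $s_\alpha/s_\beta$ are bounded uniformly over the sites.*

Let $\Sigma$ be the set of limit points of the sequence $[K_j]$. From eq.(4),

$$\Sigma=\begin{cases}\{[1]\}&\text{scalars in a box},\\ \{[1],[M^2]\}&\text{vectors in a box},\\ \{[K_T(u)]:0\le u\le1\}&\text{scalars in }\mathbb R^3,\\ \{[K_T(u)],[K_L(u)]:0\le u\le 1\}&\text{vectors in }\mathbb R^3.\end{cases} \tag{8}$$

In a box $\sum_{\mathbf k}(1+k^2)^{-2}$ converges. Operation 3 then allows us to replace every $K_j$ by its ultraviolet limit, $1$ or $M^2$.

### Types

Let $A$ be a nonempty proper subset of the flavors, and let $\mathcal R_A$ be the algebra they generate. It is an infinite tensor product factor with commutant $\mathcal R_{A^c}$ [14]. Diagonalizing the covariances (3) turns the restriction of $\psi_K$ to $A$ into a product of thermal oscillators. Their Boltzmann ratios are

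$$\lambda=\frac{\nu-1}{\nu+1},\qquad \nu^2\in{\rm spec}\big(K_{AA}(K^{-1})_{AA}\big). \tag{9}$$

All of these vanish only if the restriction is pure, that is, only if $K_{AA^c}=0$.

We use the following facts from the classification of Araki and Woods [14] and Connes [15]. In an infinite product of thermal oscillators, every limit point $\lambda\in(0,1)$ of the ratios belongs to the asymptotic ratio set $r_\infty$. If such a point exists, the factor has type III, and $r_\infty\setminus\{0\}$ is a closed multiplicative group contained in the modular spectrum of every faithful normal state. This group is either $\lambda^{\mathbb Z}$ for some $\lambda$ (type III$_\lambda$) or $(0,\infty)$ (type III$_1$). It determines the product factor up to isomorphism.

These facts give three cases.

* **Scalars in a box: type I$_\infty$.** Every $K_j$ may be replaced by $1$.
* **Vectors in a box: type III$_\lambda$ if the nonzero ratios (9) for $K=M^2$ generate $\lambda^{\mathbb Z}$, and type III$_1$ otherwise.** Up to a type I tensor factor, $\mathcal R_A$ consists of infinitely many copies of these oscillators. The closed group generated by their ratios is contained in $r_\infty$. It also equals the nonzero modular spectrum of the product state, which gives the reverse inclusion.
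* **Infinite volume: type III$_1$.** The largest ratio for $K_T(u)$ is continuous, vanishes at $u=0$ and is positive elsewhere. The limit points therefore fill an interval.

In a tensor product of irreducible representations of the separate flavors, each flavor algebra has type I. In the last two cases the physical representation is therefore inequivalent to every such product. This includes the flavor Fock spaces for all choices of mass parameters.

For two scalars in a box, eq.(6) gives the overlap of the two vacua of [2] as $\prod_{\mathbf k}(1+C_b)^{-1/2}$. Here $C_b=\sin^2\theta\,(E_1-E_2)^2/4E_1E_2$ is the condensation density found there, with $E_i^2=k^2+m_i^2$. The overlap is positive because $C_b=O(k^{-4})$. Finite volume inequivalence thus fails for scalars, in agreement with [4], but holds for vectors.

When $N=2$, both reduced states are faithful at each site of eq.(5), so $\Omega$ is cyclic and separating for $\mathcal R_1$. An isomorphism between algebras with such vectors is implemented by a unitary [16], which also carries commutant to commutant. Hence **two theories with two flavors are equivalent if and only if their flavor algebras have the same type.**

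## III. Flavor Correlations and Equivalence of Theories

From now on $N\ge3$. We shall prove that, for any two of the theories in eq.(8),

$$\boxed{\text{the theories are equivalent}\iff\Sigma=\Sigma'.} \tag{10}$$

Suppose first that $\Sigma=\Sigma'$. We may assume that all $[K_j]$ and $[K'_j]$ lie in $\Sigma$. At step $n$ take the first unmatched site, alternately in the two theories. Match it with an unmatched site of the other theory at distance less than $2^{-n}$. This is possible because every point of $\Sigma$ is a limit point of both sequences. Operations 1–3 now give the equivalence.

For the converse, the difficulty is that an equivalence may turn a field into a nonlinear function of infinitely many modes. We show that the nonlinear terms cannot reproduce the correlations of a pure state of three or more mixed flavors.

### Correlations at one site

Let $K$ be irreducible and in normal form. Let $\mathfrak h$ be the one-particle space spanned by the vectors $q_\alpha\psi_K$. Define $\iota_\alpha:\mathbb C^2\to\mathfrak h$ by

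$$\iota_\alpha x=(2/s_\alpha)^{1/2}(x_1q_\alpha+x_2p_\alpha)\psi_K .$$

Eq.(3) gives

$$\iota_\alpha^*\iota_\alpha=e^{h_\alpha},\qquad h_\alpha=\eta_\alpha\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad\sinh\eta_\alpha=\frac1{s_\alpha},\quad\cosh\eta_\alpha=\frac{\nu_\alpha}{s_\alpha}, \tag{11}$$

and, for $\alpha\ne\beta$,

$$\iota_\alpha^*\iota_\beta=T_{\alpha\beta}=(s_\alpha s_\beta)^{-1/2}\,{\rm diag}\big((K^{-1})_{\alpha\beta},\,K_{\alpha\beta}\big). \tag{12}$$

The matrix $h_\alpha$ is Hermitian and purely imaginary, while $T_{\alpha\beta}=T_{\beta\alpha}$ is real.

Put $X=K^{-1}$ and $A=\{\alpha,\beta\}$. The Schur complement formula reads

$$K_{AA}-(X_{AA})^{-1}=K_{AA^c}(K_{A^cA^c})^{-1}K_{A^cA}\ge0 .$$

Its diagonal entries give $X_{\alpha\beta}^2\le s_\alpha^2\nu_\beta/\nu_\alpha$ and $X_{\alpha\beta}^2\le s_\beta^2\nu_\alpha/\nu_\beta$. At least one of these is strict, because $N\ge3$ and irreducibility imply $K_{AA^c}\ne0$. Multiplying them gives $X_{\alpha\beta}^2<s_\alpha s_\beta$. The same argument applies with $K$ and $X$ exchanged, so

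$$\|T_{\alpha\beta}\|<1. \tag{13}$$

Moreover $\sum_{\beta\ne\alpha}X_{\alpha\beta}K_{\alpha\beta}=1-\nu_\alpha^2\ne0$. Hence $T_{\alpha\beta}$ is invertible for some pair $\alpha\neq\beta$.

### An inequality for three or more tensor factors

Consider tensor factors $i=0,\dots,n$, with $n\ge2$, each carrying an irreducible normal matrix. Fix a pair $\alpha\ne\beta$ for which $T_{\alpha\beta}$ is invertible on factor $0$. For *real* tensors $\xi_\gamma\in(\mathbb R^2)^{\otimes(n+1)}$, one for each flavor, put

$$r=\sum_\gamma(\iota_{\gamma,0}\otimes\cdots\otimes\iota_{\gamma,n})\,\xi_\gamma . \tag{14}$$

We claim that

$$\|\xi_\alpha\|\,\|\xi_\beta\|\le C\,\|r\|\big(\|\xi_\alpha\|+\|\xi_\beta\|+\|r\|\big). \tag{15}$$

Here and below, $C$ depends only on the matrix of factor $0$ and on upper bounds for the $\nu_\gamma$ and $s_\gamma/s_\delta$. In particular it does not depend on $n$.

Let $\iota$ be any tensor product of one map $\iota_{\gamma,i}$ for each factor. Then $\iota^*\iota=e^G$, where $G$ is the sum of the corresponding matrices $h$. By polar decomposition, $\iota^*r=e^{G/2}y$ with $\|y\|\le\|r\|$. Since $\bar G=-G$,

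$$\iota^*r-\overline{\iota^*r}=e^{G/2}y-e^{-G/2}\bar y . \tag{16}$$

A flavor that does not occur in $\iota$ contributes a real term to $\iota^*r$, and so drops out of the left side.

First take flavor $\alpha$ on every factor, so that $G=H:=\sum_ih_{\alpha,i}$. The left side of eq.(16) is $2\sinh(H)\xi_\alpha$. Dividing by $2\cosh(H/2)$, we find

$$\|H\xi_\alpha\|\le\|2\sinh(H/2)\xi_\alpha\|\le2\|r\| . \tag{17}$$

Next take flavor $\beta$ on factor $i$ and flavor $\alpha$ on the others. Write $T_i$ for $T_{\alpha\beta}$ acting on factor $i$, and put $T^{(i)}=\prod_{l\ne i}T_l$ and $F=H-h_{\alpha,i}$. Now $G=F+h_{\beta,i}$, and eq.(16) becomes

$$T_i\sinh(F)\,\xi_\alpha+\sinh(h_{\beta,i})\,T^{(i)}\xi_\beta=\tfrac12\big(e^{G/2}y-e^{-G/2}\bar y\big). \tag{18}$$

In the next estimates $s$, $\nu$ and $\eta$ refer to factor $i$. Put $Z=|F|-\eta_\alpha$. The matrix $h_{\alpha,i}$ commutes with $F$ and has eigenvalues $\pm\eta_\alpha$, so $Z^2\le H^2$. Eq.(17) then gives $\|Z\xi_\alpha\|\le2\|r\|$.

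Let $\Pi$ be the spectral projection for $|Z|\le1$. It commutes with $T_i$ and $G$, and $\|(1-\Pi)\xi_\alpha\|\le2\|r\|$. On its range the mean value theorem gives $\big|s_\alpha\sinh|F|-1\big|\le e\,\nu_\alpha|Z|$. Therefore

$$\|T_i\xi_\alpha\|\le s_\alpha\|\Pi\,T_i\sinh(F)\xi_\alpha\|+2(1+e\,\nu_\alpha)\|r\| .$$

On the same range $|G|\le\eta_\alpha+\eta_\beta+1$. Applying $\Pi$ to eq.(18) gives

$$\|\Pi\,T_i\sinh(F)\xi_\alpha\|\le s_\beta^{-1}\|T^{(i)}\xi_\beta\|+e^{(\eta_\alpha+\eta_\beta+1)/2}\|r\| .$$

Since $e^\eta\le2\nu/s$, we have $s_\alpha e^{(\eta_\alpha+\eta_\beta)/2}\le2(\nu_\alpha\nu_\beta s_\alpha/s_\beta)^{1/2}$. Combining these estimates,

$$\|T_i\xi_\alpha\|\le\frac{s_\alpha}{s_\beta}\,\|T^{(i)}\xi_\beta\|+C\|r\| . \tag{19}$$

Multiply eq.(19) by the same inequality with $\alpha$ and $\beta$ exchanged. The ratios cancel in the leading term. Let $\Delta$ denote the right side of eq.(15) with a suitable constant, and put $z_i=\|T_i\xi_\alpha\|\|T_i\xi_\beta\|$. Then

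$$z_i\le\|T^{(i)}\xi_\alpha\|\,\|T^{(i)}\xi_\beta\|+\Delta .$$

The $T_l$ are commuting contractions, and $\tau=\|T_0\|<1$ by eq.(13). Taking $i=1,2,0$ in turn,

$$z_1\le\tau^2z_2+\Delta,\qquad z_2\le\tau^2z_1+\Delta,\qquad z_0\le z_1+\Delta .$$

Thus $z_0\le\Delta+\Delta/(1-\tau^2)$. Since $T_0$ is invertible, eq.(15) follows.

### Transferring a mode between equivalent theories

Suppose the two theories are equivalent, and identify their Hilbert spaces and flavor algebras. The class $[1]$ belongs to both limit sets. Let $[K_0]$ be any other point of $\Sigma'$. By eq.(8), $K_0$ is irreducible. We take all matrices in normal form, keep the original irreducible $K_j$ in the first theory, and arrange that $K'_j\to K_0$ along a subsequence. Write $\psi_0=\psi_{K_0}$.

Let $x$ be a bounded operator on $L^2(\mathbb R^N)$. Along the subsequence, its copies at the sites of the second theory converge weakly to $\langle\psi_0,x\psi_0\rangle1$. This is clear on vectors that differ from $\Omega'$ at finitely many sites, and such vectors are dense.

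Apply this to $q_\gamma$ and $p_\gamma$, truncated symmetrically at $\pm\Lambda$, and to their pairwise products. Let $\Lambda\to\infty$ along a diagonal sequence. We obtain sequences of self-adjoint operators $Q_\gamma,P_\gamma\in\mathcal R_\gamma$, whose index we suppress, with two properties:

(a) the Gram matrix of the vectors $Q_\gamma\Omega,P_\gamma\Omega$ converges to that of $q_\gamma\psi_0,p_\gamma\psi_0$;

(b) these vectors converge weakly to zero.

Here $\Omega$ is the vacuum of the *first* theory. Eq.(3) and the symmetry of $K_0$ give $\sum_\gamma(q_\gamma\otimes p_\gamma-p_\gamma\otimes q_\gamma)\psi_0\otimes\psi_0=0$. This is the familiar rotation invariance of two copies of a Gaussian. Hence, by (a),

$$\Xi:=\sum_\gamma\big(q_\gamma\psi_0\otimes P_\gamma\Omega-p_\gamma\psi_0\otimes Q_\gamma\Omega\big)\longrightarrow0\quad\text{in norm}. \tag{20}$$

We now expand in the particles of the first theory. The space $\mathcal H$ is the symmetric Fock space over $\bigoplus_j\mathfrak h_j$. It is thus a subspace of $\bigoplus_w\mathfrak h_{j_1}\otimes\cdots\otimes\mathfrak h_{j_n}$, where $w=(j_1,\dots,j_n)$ runs over all finite words, with repetitions allowed. For self-adjoint $x\in\mathcal R_\gamma$, the component of $x\Omega$ at $w$ has the form

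$$(\iota_{\gamma,j_1}\otimes\cdots\otimes\iota_{\gamma,j_n})\,x^w,\qquad x^w\ \text{real}. \tag{21}$$

To see this, let $\varphi$ be a Hermitian linear combination of oscillators of flavor $\gamma$. The $n$-particle part of $e^{i\varphi}\Omega$ is a real multiple of $i^n(\varphi\Omega)^{\otimes n}$, so eq.(21) holds for $ce^{i\varphi}+\bar ce^{-i\varphi}$. Sums of such operators are strongly dense in the self-adjoint part of $\mathcal R_\gamma$, and the vectors (21) form a closed real subspace.

For real $x^w$, the squared norm of the vector (21) is $\langle x^w,\cosh(\sum h)\,x^w\rangle\ge\|x^w\|^2$. Therefore $\sum_w\|x^w\|^2\le\|x\Omega\|^2$.

The component $r^w$ of $\Xi$ has the form (14), with $K_0$ on factor $0$ and

$$\xi^w_\gamma=(s_{\gamma,0}/2)^{1/2}\big(e_1\otimes P^w_\gamma-e_2\otimes Q^w_\gamma\big).$$

The sums $\sum_w\|\xi_\gamma^w\|^2$ stay bounded, and $\sum_w\|r^w\|^2\to0$ by eq.(20).

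Choose $\alpha,\beta$ so that $T_{\alpha\beta}$ is invertible for $K_0$. By eqs.(12) and (13),

$$|\langle Q_\alpha\Omega,Q_\beta\Omega\rangle|\le\sum_w\|Q_\alpha^w\|\|Q_\beta^w\|\le C\sum_w\|\xi^w_\alpha\|\|\xi^w_\beta\| . \tag{22}$$

The left side tends to $\frac12|(K_0^{-1})_{\alpha\beta}|>0$. On the right, the words of length at least two contribute a total that tends to zero. This follows from eq.(15), the uniform bounds after eq.(7), and the Cauchy–Schwarz inequality. Each fixed word, including the empty one, also contributes an amount tending to zero, by (b).

For every $J$, the one-letter words $j>J$ must therefore contribute an amount bounded away from zero. Since $\sum_j\|r^j\|^2\to0$, we can select members of the sequence and sites $j\to\infty$ for which $\|r^j\|/\max_\gamma\|\xi_\gamma^j\|\to0$.

These vectors have the form

$$r^j=\sum_\gamma\big(D_{1\gamma}\,q_\gamma\otimes q_\gamma+D_{2\gamma}\,q_\gamma\otimes p_\gamma+D_{3\gamma}\,p_\gamma\otimes q_\gamma+D_{4\gamma}\,p_\gamma\otimes p_\gamma\big)\,\psi_0\otimes\psi_{K_j}.$$

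The real coefficients are the entries of $2(s_{\gamma,0}s_{\gamma,j})^{-1/2}\xi^j_\gamma$. Their norm is at least a fixed multiple of $\max_\gamma\|\xi_\gamma^j\|$. Normalize them, and pass to a subsequence on which they converge and $K_j\to K_\infty$. Then $[K_\infty]\in\Sigma$, and the limiting vector is zero. By eq.(3), the real and imaginary parts of its coefficients give

$$D_1=K_0D_4K_\infty,\qquad D_2K_\infty=-K_0D_3, \tag{23}$$

where the $D_l$ are real diagonal matrices, not all zero.

One of these relations has the form $DK_\infty^{\pm1}=K_0\tilde D$, with $D$ and $\tilde D$ not both zero. Its diagonal entries show that $D$ and $\tilde D$ have the same support. Its rows outside the support show that $K_0$ does not connect the support to its complement. By irreducibility, both matrices are invertible.

The symmetry of $D^{-1}K_0\tilde D$ says that $D\tilde D$ commutes with $K_0$, so $D\tilde D$ is a scalar $c$. Hence $K_0=c^{-1}DK_\infty^{\pm1}D$, and $c>0$ by positivity. Thus $[K_0]=[K_\infty]\in\Sigma$.

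We have shown that $\Sigma'\subset\Sigma$. Exchanging the two theories completes the proof of eq.(10).

## IV. Application to Meson Masses and Mixing Angles

### Vector mesons in a box

Eqs.(8) and (10) show that two vector theories in boxes of any sizes are equivalent if and only if

$$\boxed{M'^{\,2}=D\,M^{\pm2}D} \tag{24}$$

for some real invertible diagonal $D$. This also holds for $N=2$, where both $[M^2]$ and the type determine, and are determined by, the single number $\nu$. For mixing angle $\theta$, eq.(7) shows that each flavor generates the Powers factor of type III$_\lambda$, with

$$\lambda=\frac{\nu-1}{\nu+1},\qquad\nu^2=1+\sin^2\theta\cos^2\theta\Big(\frac{m_1}{m_2}-\frac{m_2}{m_1}\Big)^2. \tag{25}$$

At maximal mixing, $\lambda=(m_1-m_2)^2/(m_1+m_2)^2$.

### Infinite volume

Suppose that $M$ has at least three distinct eigenvalues. We claim that another theory of the same spin in $\mathbb R^3$ is equivalent to it if and only if

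$$\boxed{M'=c\,SMS,\qquad c>0,\quad S={\rm diag}(\pm1).} \tag{26}$$

Such a change rescales $k$ and leaves $\Sigma$ unchanged, so the condition is sufficient.

For necessity, put $Y=M^2$, $t=k^{-2}$ and $K(t)=(1+tY)^{1/2}$. Write $Y=d+W$, where $d$ is diagonal and $W={\rm off}\,Y$ is the off-diagonal part. The normal form is $\hat K=e^{\delta/2}e^Le^{\delta/2}$, with $L=\frac12\log(1+tY)$ and a diagonal matrix $\delta=-td/2+O(t^2)$. The symmetric Baker–Campbell–Hausdorff formula gives

$$\log\hat K=L+\delta+\tfrac1{12}[L,[L,\delta]]-\tfrac1{24}[\delta,[\delta,L]]+O(t^5).$$

Therefore

$${\rm off}\log\hat K=\tfrac t2W-\tfrac{t^2}4\,{\rm off}\,Y^2+t^3f(Y)+O(t^4), \tag{27}$$

where

$$f(Y)={\rm off}\Big(\tfrac16Y^3-\tfrac1{96}[Y,[Y,d]]-\tfrac1{192}[d,[d,Y]]\Big).$$

By eq.(7), $\nu_1$ increases strictly along $\Sigma$ from $[1]$ to $[M]$. For vectors it continues to increase along the longitudinal branch, from $[M]$ to $[M^2]$. Thus $\Sigma=\Sigma'$ assigns to each small $t$ a value $t'$ with $[K'(t')]=[K(t)]$, and $t'\to0$ as $t\to0$.

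Along some sequence $t\to0$ we then have $\log\hat K'(t')=\epsilon S\log\hat K(t)\,S$, with fixed $S$ and $\epsilon=\pm1$. Absorb $S$ into $Y'$, and compare the orders in eq.(27).

At first order, after a positive rescaling of $Y'$, we get $W'=\epsilon W$ and $t'/t\to1$. At second order, $(t'-t)/t^2$ converges to a number $b$. Replacing $(Y',t')$ by $(Y'-b,\ t'/(1+bt'))$ preserves $[K'(t')]$ for small $t'$ and makes this limit zero. With this replacement, the second and third orders give

$${\rm off}\,Y'^{\,2}=\epsilon\,{\rm off}\,Y^2,\qquad f(Y')-\epsilon f(Y)\in\mathbb RW. \tag{28}$$

Write $Y=B+g$ and $\epsilon Y'=B-g$. Then $g$ is diagonal, and $B=B_0+W$ with $B_0$ diagonal. The function $f$ is odd. In $f(B+g)-f(B-g)$ the terms $[g,[B_0,B]]$ from the two double commutators cancel, and the second relation becomes

$${\rm off}\big(5(B^2g+gB^2)+6BgB\big)\in\mathbb RW. \tag{29}$$

*Suppose $\epsilon=-1$.* The first relation in eq.(28) says that $B^2$ is diagonal. It commutes with the irreducible matrix $B$, so $B^2=\mu>0$ is a scalar. Eq.(29) gives $BgB=\kappa B+D$, with $\kappa$ real and $D$ diagonal. Multiplying by $B$, we get $\mu gB=\kappa\mu+BD$, so $\mu g_\alpha=D_\beta$ whenever $W_{\alpha\beta}\ne0$.

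Thus $g$ is constant on the neighbors of each vertex. Since the graph is connected, $g_\alpha+g_\beta$ has the same value $2a$ on all edges. Then $g-a$ anticommutes with $W$, and $(Y-a)^2=(B+g-a)^2$ is diagonal.

*Suppose $\epsilon=+1$ and $g\ne0$.* The first relation in eq.(28) now says that $gW+Wg=0$. The graph is therefore bipartite, and $g$ takes two opposite nonzero values on its two sides. Eq.(29) reduces to

$$g\,\big(4\,{\rm off}\,W^2+6[B_0,W]\big)\in\mathbb RW .$$

The entries within each side show that $W^2$ is diagonal. The entries between the sides show that $g_\alpha(B_{0\alpha}-B_{0\beta})$ is the same on all edges, so $B_0$ is a linear combination of $1$ and $g$. Thus $Y=a+a_1g+W$ for some numbers $a,a_1$, and again $(Y-a)^2$ is diagonal.

In both cases $(Y-a)^2$ is diagonal and commutes with $Y$, so it is a scalar. Then $Y$ has at most two distinct eigenvalues, contrary to assumption. Hence $\epsilon=+1$ and $g=0$. Undoing the shift, we have $Y'=Y+b$.

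Finally, the maximum of $\nu_1$ on $\Sigma'$ is its value at $(Y+b)^{1/2}$ for scalars, and at $Y+b$ for vectors. By eq.(7) this value is strictly decreasing in $b$. It must equal the maximum on $\Sigma$, so $b=0$. This proves eq.(26).

The assumption of three distinct masses cannot be dropped. If there are only two, exchanging them replaces each $K_{T,L}(u)$ by a multiple of its inverse and leaves $\Sigma$ unchanged. For $N=3$ this exchange alters the multiplicity of the lower mass, so it is not of the form (26).

### Real mesons

We treat the mesons as stable free particles with orthogonal mixing. For the $\eta\,\eta'$ system of [2] in infinite volume, the flavor algebras have type III$_1$. All such two-flavor theories are equivalent, so the algebras record only that mixing occurs.

The situation changes when the $\pi^0$ is included with any nonzero mixing, however small. Each algebra still has type III$_1$. By eq.(26), however, their relative position fixes $m_\eta/m_{\pi^0}$, $m_{\eta'}/m_{\pi^0}$, and the matrix $U$ up to the signs of its rows and columns. The same conclusion holds for $\rho^0\,\omega\,\phi$.

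For vector mesons in a box, two flavors already carry a numerical invariant. Take the $\omega\,\phi$ system in the octet–singlet basis, with ideal mixing $\sin^2\theta=1/3$ and masses of $783$ MeV and $1019$ MeV. Eq.(25) gives $\nu^2\approx1.063$ and $\lambda\approx0.015$, for every size of the box.

## V. Conclusions and Discussion

We have classified the flavor algebras of mixed scalar and vector mesons. For two flavors the complete invariant is the type. For three or more it is the limit set $\Sigma$ of eq.(8), which leads to the explicit criteria (24) and (26). The inequivalence studied in [2–5] separates a mixed theory from an unmixed one. Eq.(26) separates mixed theories with at least three distinct masses from one another, up to the unit of mass and the signs of the fields.

The role of the third flavor appears in eq.(13). With two flavors each is the purification of the other, so $\|T_{\alpha\beta}\|=1$ and nonlinear observables can be as strongly correlated as linear ones. A third flavor makes the inequality strict. Eq.(15) then forces the correlation in eq.(22) into the linear terms, where the mass matrix can be read off.

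Our analysis assumes free real fields, positive masses and orthogonal mixing. It does not cover decay widths, interactions, or the complex mixing matrices needed for CP violation. A natural next question is whether the flavor algebras of charged mesons also determine the CP violating phases, up to complex conjugation.
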